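\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Bir}{Bir}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\OO}{{\cal O}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\begin{document}

\begin{center}
\large\bf Birational rigidity of fibrations into Fano double spaces\\
over a base of arbitrary dimension
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
We prove that every non-singular Fano-Mori fibration into double
spaces of index one and dimension $M\ge 2$ that satisfies the
$K^2$-condition is birationally rigid. The base has arbitrary
dimension, and the fibres may be reducible or non-reduced. For
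double covers of $\PP^M\times S$ the condition is also necessary.
We prove a general criterion of birational rigidity, in which the
singularities of the total space are restricted instead of those
of the fibres. The results include fibrations into del Pezzo
surfaces of degree 1 and 2.

Bibliography: 24 titles.
\end{quote}

\noindent 14E05, 14E07

\section*{Introduction}

{\bf 0.1. Statement of the main result.} Pukhlikov \cite{P17}
proved that a generic, sufficiently twisted fibration into Fano
double spaces of index one and dimension $M\ge 4$ is birationally
rigid if its base has dimension at most $\frac12(M-2)(M-1)$. He
deduced this from a general criterion \cite[Theorem 0.1]{P17},
which requires every fibre to have mild quadratic singularities.
That requirement is responsible both for the genericity and for
the bound. As the dimension of the base grows, worse fibres become
unavoidable, and eventually reducible and non-reduced ones appear.

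In this paper we remove the requirement, and with it the
genericity, the bound on the dimension of the base and the
restriction $M\ge 4$.

We work over $\CC$. By a {\it Fano-Mori fibre space} we mean a
surjective morphism $\pi\colon V\to S$ of projective varieties,
all fibres of which are connected of dimension $M\ge 2$, such that
$S$ is non-singular, $V$ is factorial and terminal, the class
$H=-K_V$ is relatively ample and
\begin{equation}\label{pic}
\Pic V=\ZZ H\oplus\pi^*\Pic S.
\end{equation}
Such a morphism is flat. Degrees of cycles in the fibres are taken
with respect to $H$. We write $d$ for the degree of a fibre and
$F_\eta$ for the generic fibre. Following \cite{P17}, consider
three conditions on a fibre $F$:
\begin{itemize}
\item[($h$)] $\mult_o W\le\frac4d\deg W$ for all subvarieties
$W\subset F$ of codimension 2 and all points $o$;
\item[($v$)] $\mult_o W\le\frac2d\deg W$ for all subvarieties
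$W\subset F$ of codimension 1 and all points $o$;
\item[($hd$)] a mobile subsystem of $|nH|_F|$ has multiplicity at
most $n$ along every subvariety of codimension 2.
\end{itemize}
The generic fibre is {\it rigid} if every mobile linear system on
$F_\eta$ is transformed by some element of $\Bir F_\eta$ into a
system $\Sigma\subset|nH|$ for which the pair
$(F_\eta,\frac1n\Sigma)$ is canonical. It is {\it superrigid} if
the identity map always suffices.

A {\it covering family} is a family of irreducible curves sweeping
out a dense subset. For a curve $C\subset S$ let $V_C$ be the pull
back of $V$ to the normalization of $C$. The {\it $K^2$-condition}
says that for a general curve $C$ of every covering family on $S$
the following is true: if on $V_C$
$$
lH^2\sim W+W',\qquad l\ge 1,
$$
where the cycle $W$ is effective and $W'$ is supported in finitely
many fibres, then $\deg W'\le 0$. In \cite{P17} the fibres are
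factorial with $\Pic F=\ZZ K_F$, and only the cycle
$W'=(H\cdot F)$ is tested. For such fibres that form of the
condition implies ours, because any $W'$ of positive degree has a
multiple equivalent to $(H\cdot F)$ plus an effective cycle.

We call $V/S$ {\it birationally rigid} if it has two properties.
\begin{itemize}
\item[(R1)] Every dominant rational map $V\dashrightarrow S'$ with
irreducible uniruled general fibre has the form $\beta\circ\pi$
for some $\beta\colon S\dashrightarrow S'$.
\item[(R2)] If $\chi\colon V\dashrightarrow V'$ is birational and
$\pi'\colon V'\to S'$ is a Mori fibre space, then
$\pi'\circ\chi=\beta\circ\pi$ with $\beta$ birational, and the
generic fibres of $\pi$ and $\pi'$ are isomorphic.
\end{itemize}
It is {\it birationally superrigid} if, moreover, in (R2) the map
$\chi$ itself is an isomorphism of the generic fibres. Rigidity in
the sense of \cite{P17} is the special case of (R1) in which the
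fibres are rationally connected.

{\bf Theorem 0.1.} {\it Let $V/S$ be a Fano-Mori fibre space such
that

{\rm (i)} the total space $V$ has at most quadratic singularities
of rank at least $4$, and $\codim(\Sing V\subset V)\ge 4$;

{\rm (ii)} every fibre satisfies $(h)$ and $(v)$, and in the case
$d=2$ is irreducible and reduced;

{\rm (iii)} a general fibre satisfies $(hd)$, or the generic fibre
is rigid;

{\rm (iv)} the $K^2$-condition holds.

Then $V/S$ is birationally rigid. If a general fibre satisfies
$(hd)$, it is birationally superrigid.}

In \cite[Theorem 0.1]{P17} the condition (i) is imposed on every
fibre, which implies it for $V$. That theorem also assumes that
$M\ge4$, that $(hd)$ holds on every fibre, and that a second
global condition, the $K$-condition, is satisfied. None of this is
needed here. The properties (R1) and (R2) have the usual
consequences.

{\bf Corollary 0.1.} {\it A birationally rigid $V/S$ has no
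rational fibration into uniruled varieties of dimension less than
$M$; in particular, $V$ is not rational. There is an exact
sequence $1\to\Bir F_\eta\to\Bir V\to\Bir S$.}\vspace{0.2cm}

{\bf 0.2. Fibrations into double spaces of index one.} For double
spaces we can allow arbitrary fibres and many more singularities
of $V$. Let $S$ be any non-singular projective variety, ${\cal L}$
a locally free sheaf of rank $M+1\ge3$ on it,
$\pi_X\colon X=\PP({\cal L})\to S$ the bundle of its rank one
quotients and $L$ the tautological class. Let
$\sigma\colon V\to X$ be the double cover branched over a divisor
$U\in|2(ML+\pi_X^*R)|$, $R\in\Pic S$, and $\pi=\pi_X\circ\sigma$.
Then
$$
H=\sigma^*L-\pi^*\Gamma,\qquad\mbox{where}\quad
\Gamma=K_S+R+\det{\cal L}.
$$
We say that $V$ is {\it admissible} if the pair $(X,U)$ is log
canonical,
$$
\codim(\Sing U\subset X)\ge 4,
$$
and, in the case $M=2$, the group $\Pic F_\eta$ has rank one. Thus
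for $M\ge3$ every non-singular $U$ gives an admissible variety.
For $M=2$ and $\dim S\ge1$ so does every non-singular ample $U$
(Lemma 3.1).

{\bf Theorem 0.2.} {\it An admissible fibration into double spaces
that satisfies the $K^2$-condition is birationally rigid, and for
$M\ge3$ birationally superrigid. The $K^2$-condition holds if the
bundle $\wedge^2{\cal L}^\vee\otimes\OO_S(2\Gamma)$ is nef on a
general curve of every covering family. In particular, it holds if
${\cal L}$ is nef and the class $2(K_S+R)+\det{\cal L}$ is
pseudo-effective.}

For comparison, \cite[Theorem 0.5]{P17} treats a general $U$, with
$M\ge4$, $\dim S\le\frac12(M-2)(M-1)$, ${\cal L}$ globally
generated and $K_S+R$ pseudo-effective. For a class of bundles
that includes the trivial one, Theorem 0.2 gives the complete
answer.

{\bf Theorem 0.3.} {\it Let $V$ be admissible and
${\cal L}=\OO_S^{\oplus2}\oplus{\cal N}$, where ${\cal N}^\vee$ is
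nef. Then $V/S$ is birationally rigid if and only if $\Gamma$ is
pseudo-effective. In particular, for all $M\ge2$ and $m,l\ge1$ the
double cover of $\PP^M\times\PP^m$ branched over any non-singular
divisor of bidegree $(2M,2l)$ is birationally rigid over $\PP^m$
if and only if $l\ge m+1$.}

Birational rigidity of del Pezzo fibrations over a base of
dimension at least two is named as an open problem in
\cite[Subsection 0.4]{P17}. Our theorems give the following
result.

{\bf Corollary 0.2.} {\it Let $V/S$ be a Fano-Mori fibre space
with $M=2$ and $V$ non-singular. Assume that $d=1$, or that $d=2$
and $H$ is relatively base point free. If the $K^2$-condition
holds, then $V/S$ is birationally rigid.}

One may ask whether the assumptions on the singularities of $V$
can be dropped. One may also ask whether the $K^2$-condition can
be replaced by the condition on mobile systems that Grinenko
\cite{Gr} proposed as a criterion for del Pezzo fibrations over
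$\PP^1$. Both answers are negative.

{\bf Theorem 0.4.} {\it For every $M\ge3$ there are Fano-Mori
fibrations into double spaces of index one and dimension $M$ that
are not birationally rigid, of each of the following two kinds:

{\rm (a)} $S=\PP^1$, the variety $V$ has at most two singular
points, and the conditions {\rm (ii)--(iv)} of Theorem 0.1 hold;

{\rm (b)} $V$ is non-singular, $S$ is rational, and for every
mobile system $\Sigma\subset|nH+\pi^*Y|$ the class $Y$ is
effective.}

We do not obtain a necessary and sufficient condition for an
arbitrary bundle ${\cal L}$. Fibrations into cubic surfaces, for
which $(v)$ fails, are not covered either.\vspace{0.2cm}

{\bf 0.3. The structure of the paper.} In \S1 we define
supermaximal singularities without any assumption on the fibres
and reduce birational rigidity to their exclusion. To exclude one,
we have to blow up the base, after which the total space may cease
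even to be normal. For that reason discrepancies are always
computed on the original variety $V$.

In \S2 we replace the counting of multiplicities by a local
inequality that survives such a base change, and prove Theorem
0.1. In \S3 we fibre the double spaces into hyperelliptic curves
and obtain a second inequality, valid for all fibres. It gives
Theorem 0.2 and Corollary 0.2. Theorems 0.3 and 0.4 are proved in
\S4.\vspace{0.2cm}

{\bf 0.4. Historical remarks.} Sarkisov's theorem on conic bundles
\cite{Sa} holds over a base of any dimension. For fibres of higher
dimension the theory was first built over $\PP^1$. The
$K^2$-condition and supermaximal singularities come from
\cite{P98}, where del Pezzo fibrations are treated. See \cite{P04}
and \cite[Chapter 5]{P13} for pencils of double spaces, and
\cite{AK,KOPP} for singular del Pezzo fibrations. Bases of higher
dimension were introduced in \cite{P15,P17}. The later papers
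\cite{P22,P24} deal with fibrations into complete intersections.
They also impose conditions on the singularities of every fibre,
and so bound the dimension of the base. For double spaces we know
of no published improvement of \cite{P17}.

The plan of \S1 is that of \cite[\S1]{P17}, combined with the
Noether-Fano argument for Mori fibre spaces (see \cite{Co}). The
idea of projecting the self-intersection of a mobile system onto a
divisor is due to Pukhlikov \cite{P02} and was developed by de
Fernex, Ein and Musta\c{t}\u{a} \cite{dFEM}, who also estimate the
result through colengths of powers of an ideal. De Fernex
\cite{dF} combined such projections with Mather discrepancies; the
sum of the numbers $\kappa_i$ in Lemma 2.2 is the Mather log
discrepancy. Proposition 2.1 refines the $4n^2$-inequality and its
versions for fibrations \cite{P98,Co}. The use of the intersection
form as the energy of a function on the dual graph, in Subsection
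3.2, is familiar from arithmetic surfaces \cite{CR}.

\section{Supermaximal singularities}

In this section $V/S$ is an arbitrary Fano-Mori fibre space. In
Subsection 1.1 we measure the vertical part of the
self-intersection of a mobile system after a base change. In
Subsection 1.2 we apply the $K^2$-condition, and in Subsection 1.3
we derive a sufficient condition of rigidity.\vspace{0.2cm}

{\bf 1.1. Vertical degrees.} Let $\Sigma\subset|nH+\pi^*Y|$,
$n\ge1$, be a mobile linear system. Take a resolution
$\varphi\colon\widetilde V\to V$ on which its strict transform
$\widetilde\Sigma$ is free. For a $\varphi$-exceptional prime
divisor $E$ with discrepancy $a(E)$ set
$$
\varepsilon(E)=\ord_E\Sigma-na(E),
$$
so that
\begin{equation}\label{adj}
nK_{\widetilde V}+\widetilde\Sigma\sim
\varphi^*\pi^*Y-\sum_E\varepsilon(E)E.
\end{equation}
We call $E$ {\it horizontal} if it covers $S$, and {\it vertical}
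otherwise. Fix general divisors $D_1,D_2\in\Sigma$. Let
$S_\Sigma\subset S$ be a dense open set over which the fibres are
irreducible and reduced and meet $D_1\cap D_2$ in codimension 2.

We use the following fact from intersection theory
\cite[Chapters 2 and 6]{Fu}. Let $q\colon W\to Q$ be a flat
projective morphism of relative dimension $r$ onto a non-singular
variety. Let $G_0,\dots,G_r$ be effective Cartier divisors on $W$
whose intersection $I$ does not cover $Q$. Their product is a
cycle class on $I$, and its direct image is a well defined divisor
$\langle G_0,\dots,G_r\rangle$ on $Q$, effective if the
intersection is proper. This divisor commutes with every base
change $Q'\to Q$, where $Q'$ is non-singular and is not mapped
into $q(I)$.

Let $\psi\colon S^+\to S$ be a morphism from a non-singular
variety, the image of which meets $S_\Sigma$, and
$\overline T\subset S^+$ a prime divisor. Over a neighbourhood of
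the generic point of $\overline T$, the product of the pull backs
of $D_1$ and $D_2$ to $V^+=V\times_SS^+$ has the form
$Z^h+Z_{\overline T}$. Here $Z^h$ is an effective cycle whose
components cover $S^+$, and the class $Z_{\overline T}$ is
supported over $\overline T$. Set
$$
\lambda(\overline T)=\frac1d\deg Z_{\overline T},
$$
the degree being taken in the fibre over the generic point of
$\overline T$.

These numbers are the orders of divisors on $S$ itself. Over an
affine open set $S^0\subset S$ meeting $\psi(\overline T)$, choose
a finite morphism $\pi^{-1}(S^0)\to\PP^e\times S^0$ given by
sections of some multiple $kH$. Let $H_1,\dots,H_{M-1}$ be the
pull backs of general hyperplanes, and set
$$
\Delta=\frac{1}{dk^{M-1}}\langle D_1,D_2,H_1,\dots,H_{M-1}\rangle.
$$
This is an effective ${\mathbb Q}$-divisor on $S^0$. The fibre of
$Z^h$ over the generic point of $\overline T$ has dimension $M-2$,
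so it does not meet $H_1\cap\dots\cap H_{M-1}$. By base change,
\begin{equation}\label{delta}
\lambda(\overline T)=\ord_{\overline T}\psi^*\Delta.
\end{equation}

If $E$ is vertical, the restriction of $\ord_E$ to $\CC(S)$ equals
$t_E\ord_{\overline T}$ for an integer $t_E\ge1$ and a prime
divisor $\overline T$ on a non-singular birational model
$S^+\to S$ (see \cite[\S1]{dFEM}). Set
$\lambda(E)=t_E\lambda(\overline T)$. If $E$ is horizontal, set
$t_E=\lambda(E)=0$. In both cases, for general hyperplanes,
\begin{equation}\label{lambda}
\lambda(E)=\ord_E\pi^*\Delta.
\end{equation}

{\bf 1.2. The role of the $K^2$-condition.} The next definition
extends \cite[Definition 1.1]{P17}.

{\bf Definition 1.1.} The divisor $E$ is a {\it supermaximal
singularity} of $\Sigma$ if $2n\varepsilon(E)>\lambda(E)$.

{\bf Proposition 1.1.} {\it Assume that the $K^2$-condition holds
and $\Sigma$ has no supermaximal singularities. Then
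$((nK_{\widetilde V}+\widetilde\Sigma)\cdot\widetilde C)\ge0$ for
a general curve $\widetilde C$ of every covering family on
$\widetilde V$.}

{\bf Proof.} We have $(E\cdot\widetilde C)\ge0$ for all $E$. By
(\ref{adj}) it is enough to show that
\begin{equation}\label{sum}
\sum_E\lambda(E)(E\cdot\widetilde C)\le
2n(\varphi^*\pi^*Y\cdot\widetilde C).
\end{equation}
If $\widetilde C$ lies in a fibre, it meets no vertical $E$ and
both sides vanish. Otherwise its image $C\subset S$ is a general
curve of a covering family. Replace $\widetilde C$ and $C$ by
their normalizations, and apply Subsection 1.1 to their morphisms
to $S$. On $V_C$ we get
$$
n^2H^2\sim Z^h+\Bigl(\sum_{c\in C}Z_c-2n(H\cdot\pi^*Y)\Bigr),
$$
so the $K^2$-condition gives
$\sum_{c\in C}\lambda(c)\le2n(Y\cdot C)$. By (\ref{delta}), under
the map $\widetilde C\to C$ the numbers $\lambda(c)$ are
multiplied by the ramification indices. Hence
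$$
\sum_{c\in\widetilde C}\lambda(c)\le
2n(\varphi^*\pi^*Y\cdot\widetilde C).
$$
Given $c\in\widetilde C$, choose $S^0$ containing its image and
take $\Delta$ general. By (\ref{lambda}), over $S^0$ we have
$\varphi^*\pi^*\Delta\ge\sum\lambda(E)E$. Thus (\ref{delta}) gives
$\lambda(c)\ge\sum\lambda(E)(E\cdot\widetilde C)_c$. Summing over
$c$, we obtain (\ref{sum}). Q.E.D.\vspace{0.2cm}

{\bf 1.3. A sufficient condition of rigidity.} Note that $\Sigma$
has no horizontal supermaximal singularities exactly when the pair
$(F_\eta,\frac1n\Sigma|_{F_\eta})$ is canonical.

{\bf Proposition 1.2.} {\it Assume that the $K^2$-condition holds
and no mobile system on $V$ has a vertical supermaximal
singularity. If the generic fibre is rigid (superrigid), then
$V/S$ is birationally rigid (superrigid).}

{\bf Proof.} Take a map $V\dashrightarrow S'$ as in (R1), with
$S'$ projective of positive dimension. Let
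$\Sigma\subset|nH+\pi^*Y|$ be the strict transform of a very ample
system on $S'$. If $n=0$, the map factors through $\pi$. Suppose
that $n\ge1$. Composing with an element of
$\Bir F_\eta\subset\Bir V$, we may assume that $\Sigma$ has no
supermaximal singularities. A general fibre of
$\widetilde V\to S'$ is non-singular and uniruled. Its free
rational curves give a covering family on $\widetilde V$ with
$(K_{\widetilde V}\cdot\widetilde C)<0$ and
$(\widetilde\Sigma\cdot\widetilde C)=0$. This contradicts
Proposition 1.1 and proves (R1).

Now let $\chi$ be as in (R2). By (R1),
$\pi'\circ\chi=\beta\circ\pi$. Let $\Sigma$ be the strict
transform of a very ample system $|-n'K_{V'}+\pi'^*A'|$. Again,
after composing $\chi$ with an element of $\Bir F_\eta$ (the
identity in the superrigid case), $\Sigma$ has no supermaximal
singularities. For the morphism $\varphi'\colon\widetilde V\to V'$
we have $K_{\widetilde V}=\varphi'^*K_{V'}+\sum a_i'E_i'$ with all
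$a_i'>0$. A general complete intersection curve in a general fibre
of $\pi'$ avoids the sets $\varphi'(E'_i)$. Proposition 1.1,
applied to these curves, gives $n\le n'$.

For a ${\mathbb Q}$-divisor $G'$ on $V'$ let
$[G']\in{\mathbb Q}H$ be the class of $\varphi_*\varphi'^*G'$ on
$F_\eta$. It vanishes if $G'$ comes from $S'$. Therefore
$$
\frac{n}{n'}H=[-K_{V'}]=H+\sum a_i'\,\varphi_*E_i'|_{F_\eta}.
$$
Hence $n=n'$ and $\varphi_*E'_i|_{F_\eta}=0$ for all $i$, that is,
$\chi$ contracts no divisor covering $S$.

Suppose that $\dim S>\dim S'$. Then a general very ample divisor
$G\subset S$ covers $S'$, and so does the strict transform
$G'\subset V'$ of $\pi^*G$. Modulo classes from $S'$ we have
$G'\sim_{\mathbb Q}-cK_{V'}$ with $c>0$, whence $[G']=cH$. But the
previous paragraph gives $[G']=\pi^*G|_{F_\eta}=0$. So
$\dim S=\dim S'$, and $\beta$ is birational because the fibres of
$\pi'$ are connected.

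The induced map of the generic fibres contracts no divisors. Both
class groups have rank one, so its inverse contracts none either.
It therefore identifies the anticanonical rings and is an
isomorphism. Q.E.D.

\section{Exclusion of supermaximal singularities}

In this section we prove Theorem 0.1. In Subsection 2.1 we attach
to an exceptional divisor integers $\rho_1\le\dots\le\rho_M$ and
compare them with its discrepancy. In Subsection 2.2 we use them
to estimate the multiplicities of the self-intersection. The two
estimates are combined in Subsection 2.3.\vspace{0.2cm}

{\bf 2.1. The exponents of a divisor.} Fix an exceptional divisor
$E$ with centre $B\subset V$. Set $N=\dim V$ and $w=\ord_E$. Let
$\OO_w$ be the valuation ring and $\tau$ a local equation of $E$.
The derivations of $\OO_w$ over $\CC$ that preserve the ideal
$(\tau)$ form a free module ${\cal T}$ of rank $N$, dual to the
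module of 1-forms with logarithmic poles along $E$. We have
\begin{equation}\label{der}
w(\partial f)\ge w(f)\qquad\mbox{for all }\partial\in{\cal T}
\mbox{ and all functions }f.
\end{equation}
Those derivations that vanish on $\CC(S)$ form a direct summand
$\Theta\subset{\cal T}$ of rank $M$.

Let $z=(z_1,\dots,z_e)$ be a tuple of elements of $\OO_w$ such
that $\CC(V)$ is algebraic over $\CC(S)(z)$. The map
$\Theta\to\OO_w^e$, $\partial\mapsto\partial z$, is injective. By
the theorem on elementary divisors, $\Theta$ has a basis
$\partial_1,\dots,\partial_M$ such that
$$
\partial_iz=\tau^{\rho_i}\xi_i,\qquad 0\le\rho_1\le\dots\le\rho_M,
$$
where the vectors $\xi_i\in\OO_w^e$ are linearly independent
modulo $\tau$. We call the $\rho_i$ the {\it exponents} of $E$
with respect to $z$.

{\bf Lemma 2.1.} {\it Let $x_1,\dots,x_M$ be general linear forms
in $z$ with complex coefficients. For $j\le k\le M$ there is
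$\partial_{k,j}\in\Theta$ such that
$\partial_{k,j}x_j=\tau^{\rho_k}$ and $\partial_{k,j}x_i=0$ for
the other $i\le k$.}

{\bf Proof.} The derivations $\tau^{\rho_k-\rho_i}\partial_i$,
$i\le k$, send $x_j$ to $\tau^{\rho_k}x_j(\xi_i)$. For general
forms the matrix $(x_j(\xi_i))_{i,j\le k}$ is invertible over
$\OO_w$. Q.E.D.

In the rest of \S2, $z$ is the tuple of coordinates on an affine
open subset of $V$ meeting $B$.

{\bf Lemma 2.2.} {\it Assume that the condition {\rm (i)} of
Theorem 0.1 holds near a general point of $B$. If $E$ is vertical
or $\codim B\ge3$, then}
$$
\rho_{M-1}+\rho_M\le a(E).
$$

{\bf Proof.} Write the cokernel of
$\Omega_V\otimes\OO_w\to{\cal T}^\vee$ as
$\bigoplus_{i=1}^N\OO_w/(\tau^{\kappa_i})$, where
$\kappa_1\le\dots\le\kappa_N$. It surjects onto the cokernel
$\bigoplus\OO_w/(\tau^{\rho_i})$ of
$\Omega_V\otimes\OO_w\to\Theta^\vee$. Hence
$$
\rho_{M-1}+\rho_M\le\kappa_{N-1}+\kappa_N.
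$$
Elements of ${\cal T}$ induce derivations of $\CC(E)$, and the
residues of the $z_i$ lie in $\CC(B)$. So at most $\dim B$ of the
numbers $\kappa_i$ vanish. There are three cases.

1) $B\not\subset\Sing V$ and $\codim B\ge3$. Then
$\sum\kappa_i=a(E)+1$ and $\kappa_{N-2}\ge1$, and the claim
follows.

2) $B\subset\Sing V$. Near a general point of $B$ the variety $V$
is a hypersurface $\{G=0\}$ in a non-singular variety with local
coordinates $u_0,\dots,u_N$. Set $G_k=\partial G/\partial u_k$ and
$\mu=\min_kw(G_k)$. The canonical sheaf is generated by
$G_k^{-1}\bigwedge_{i\ne k}du_i$. Taking the least order of the
maximal minors of the Jacobian matrix, we get
$$
\sum\kappa_i=a(E)+1+\mu.
$$
By the assumption on the rank, four of the functions $G_k$ can be
included in a system of local coordinates. By (\ref{der}) their
differentials lie in $\tau^\mu{\cal T}^\vee$. So the image of
$\Omega_V\otimes\OO_w$ in ${\cal T}^\vee/\tau^\mu{\cal T}^\vee$
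has $N-3$ generators, which means that $\kappa_{N-2}\ge\mu$. Also
$\kappa_{N-3}\ge1$, since $\codim B\ge4$. Thus
$\kappa_{N-1}+\kappa_N\le a(E)$.

3) $\codim B=2$ and $E$ is vertical. Then $B\not\subset\Sing V$.
Some function on $S$ has the form $u\tau^{t_E}$ with $u$ a unit,
and a derivation of $\OO_w$ that kills it preserves $(\tau)$.
Hence $\Theta$ is a direct summand of the module of all
derivations of $\OO_w$. Complete $\partial_1,\dots,\partial_M$ to
a basis of that module. In this basis the Jacobian determinant of
$\varphi$ has order $a(E)$, and for $i\le M$ its $i$-th row is
divisible by $\tau^{\rho_i}$. So $\sum\rho_i\le a(E)$.
Q.E.D.\vspace{0.2cm}

{\bf 2.2. The local inequality.} We call $E$ {\it regular} if
$\codim(\pi(B)\subset S)\le1$, or if a general fibre over $\pi(B)$
is irreducible and reduced. Assume that $E$ is regular.

If $E$ is vertical, take $\overline T\subset S^+$ as in Subsection
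1.1. We shrink $S^+$ freely around the generic point of
$\overline T$; in particular, $\overline T=\{t=0\}$ is
non-singular. The variety $V^+$ is Cohen-Macaulay, being flat over
$S^+$ with Cohen-Macaulay fibres. Let $T=\{t=0\}\subset V^+$. If
$\pi(B)$ is a divisor, take $S^+$ open in $S$ and set $b=0$.
Otherwise the scheme $T$ is irreducible and reduced, and we set
$b=\ord_T\Sigma$. In both cases, subtracting $bT$ from the pull
backs of $D_1,D_2$, we obtain effective Cartier divisors
$D_1^+,D_2^+$ without common components. Write
$$
(D_1^+\circ D_2^+)=Z^h+Z^v,
$$
where the components of $Z^h$ cover $S^+$, and those of $Z^v$ lie
in $T$ and cover $\overline T$. If $E$ is horizontal, we use the
same notation with $S^+=\overline T=S_\Sigma$, $t=1$, $b=0$ and
$Z^v=0$.

Let $p\in E$ be a general point, $o\in V^+$ its image, and $F$ the
fibre containing $o$. It lies over a general point
$s\in\overline T$. The cycles $Z^h$ and $Z^v$ specialize to
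effective cycles $Z^h_F$ and $Z^v_F$ of codimension 2 and 1 in
$F$. Expanding the product $(D_1^++bT)\cdot(D_2^++bT)$, we find
\begin{equation}\label{degrees}
\deg Z^h_F=n^2d,\qquad
\lambda(E)=t_E\Bigl(\frac1d\deg Z^v_F+2nb\Bigr).
\end{equation}
Set $m^h=\mult_oZ^h_F$, $m^v=\mult_oZ^v_F$ and
$\nu^+=w(D_i^+)=\ord_E\Sigma-bt_E$.

{\bf Proposition 2.1.} {\it The following inequality holds:}
$$
(\nu^+)^2\le\rho_M\,(m^vt_E+m^h\rho_{M-1}).
$$

{\bf Proof.} We may assume that $\nu^+>0$. Choose $x_1,\dots,x_M$
as in Lemma 2.1, general also with respect to the two cycles at
$o$, and subtract constants so that they vanish at $o$. We work
with analytic germs. Consider the map
$$
q=(x_1,\dots,x_{M-1},\pi)\colon (V^+,o)\to
Q=({\mathbb A}^{M-1}\times S^+,(0,s)).
$$
Let $\OO_o$ and $\OO_Q$ be the local rings of these germs and
$f_i\in\OO_o$ the equations of $D_i^+$. Let $\Lambda$ be the
analytic local ring of $\widetilde V$ at $p$, localized at the
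prime ideal of $E$. It is a discrete valuation ring, whose
valuation extends $w$. The elements of $\Theta$ act on it as
meromorphic vector fields, and (\ref{der}) remains true.

The set $D_1^+\cap D_2^+\cap F$ has dimension at most $M-1$, so
$\OO_o/(f_1,f_2)$ is a finite $\OO_Q$-module. It is Cohen-Macaulay
of dimension $\dim Q-1$, and therefore is presented by a square
matrix. The determinant $\Phi\in\OO_Q$ of this matrix is an
equation of the divisor $q_*(Z^h+Z^v)$. We estimate $w(\Phi)$ from
both sides.

{\it The upper bound.} The multiplicity of a cycle at $o$ is its
local intersection number with general hyperplanes through $o$. By
the projection formula, $q_*Z^v=m^v\{t=0\}$, and an equation
$\Psi$ of $q_*Z^h$ has order $m^h$ on the line
$\{x_1=\dots=x_{M-2}=0\}\times\{s\}$. So the $m^h$-th derivative
of $\Psi$ in $x_{M-1}$ is a unit. On $\OO_Q$ the derivation
$\partial_{M-1,M-1}$ acts as
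$\tau^{\rho_{M-1}}\partial/\partial x_{M-1}$. By (\ref{der}), each
differentiation in $x_{M-1}$ lowers $w$ by at most $\rho_{M-1}$.
Hence $w(\Psi)\le m^h\rho_{M-1}$ and
\begin{equation}\label{upper}
w(\Phi)\le m^vt_E+m^h\rho_{M-1}.
\end{equation}

{\it The lower bound.} Set ${\cal A}=\OO_o\otimes_{\OO_Q}\Lambda$
and $I=(f_1,f_2){\cal A}$. The $\Lambda$-module ${\cal A}/I$ is
presented by the same matrix, so it has length $w(\Phi)$. Since
$I^j/I^{j+1}$ has $j+1$ generators over ${\cal A}/I$, the length
of ${\cal A}/I^k$ is at most $\frac12k(k+1)w(\Phi)$.

The derivation $\partial=\partial_{M,M}$ kills $\OO_Q$. So the
Taylor expansion along it defines a homomorphism of
$\Lambda$-algebras
$$
\theta\colon{\cal A}\to\Lambda[[\zeta]],\qquad
\theta(f\otimes1)=\sum_{j\ge0}\frac{\partial^jf}{j!}\,\zeta^j.
$$
By (\ref{der}), $\theta(I)\subset\tau^{\nu^+}\Lambda[[\zeta]]$ and
$$
\theta(x_M\otimes1-1\otimes x_M)=\tau^{\rho_M}\zeta_1,\qquad
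\zeta_1\in\zeta+\zeta^2\Lambda[[\zeta]].
$$
Thus ${\cal A}/I^k$ maps to $(\Lambda/\tau^{k\nu^+})[[\zeta_1]]$,
and the image contains $\tau^{j\rho_M}\zeta_1^j$ for all $j\ge0$.
Comparing lengths, we get
$$
\frac{k(k+1)}2\,w(\Phi)\ge\sum_{j\ge0}\max(k\nu^+-j\rho_M,0).
$$
The left hand side is finite, so $\rho_M>0$, and the right hand
side is at least $(k\nu^+)^2/(2\rho_M)$. Letting $k\to\infty$, we
obtain $(\nu^+)^2\le\rho_Mw(\Phi)$. Together with (\ref{upper})
this proves the proposition. Q.E.D.\vspace{0.2cm}

{\bf 2.3. End of the proof of Theorem 0.1.} We state the
conclusion in a form that can be used again in \S3.

{\bf Proposition 2.2.} {\it Assume that all fibres satisfy $(h)$
and $(v)$, that $E$ is regular, and that {\rm (i)} holds near a
general point of $B$. If $E$ is vertical, or if a general fibre
satisfies $(hd)$, then $E$ is not supermaximal.}

{\bf Proof.} If $E$ is horizontal and $\codim B=2$, then
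$B\not\subset\Sing V$, and $\varepsilon(E)>0$ would give
$\mult_B\Sigma>n$. This contradicts $(hd)$ on a general fibre. In
all other cases Lemma 2.2 applies. By $(h)$, $(v)$ and
(\ref{degrees}),
$$
m^h\le4n^2,\qquad m^vt_E\le2\lambda(E)-4nbt_E.
$$
Proposition 2.1 and the inequality of the means give
$$
\nu^+\le n\rho_M+\frac{m^vt_E+m^h\rho_{M-1}}{4n}
\le n(\rho_M+\rho_{M-1})+\frac{\lambda(E)}{2n}-bt_E.
$$
By Lemma 2.2, $\ord_E\Sigma\le na(E)+\lambda(E)/(2n)$. Q.E.D.

Let us check that under the assumptions of Theorem 0.1 every fibre
is irreducible and reduced. Fibres are Cohen-Macaulay, so
otherwise some fibre has a component $P$ whose degree, with the
reduced structure, is $d_P\le d/2$. Fix a non-singular point of
$P$ and $c<d_P^{1/M}$. Counting sections, for large $k$ we find a
divisor in $|kH|_P|$ of multiplicity at least $ck$ at that point.
Its degree is $kd_P$, so $(v)$ gives $d_P^{1/M}\le2d_P/d\le1$.
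Hence $d_P=1$ and $d=2$, which is excluded by (ii).

So every $E$ is regular. By Proposition 2.2 there are no vertical
supermaximal singularities, and $(hd)$ implies that the generic
fibre is superrigid. Proposition 1.2 completes the proof of
Theorem 0.1.

\section{Double spaces with arbitrary fibres}

In this section we prove Theorem 0.2, in the notation of
Subsection 0.2. Subsection 3.1 verifies the elementary conditions.
Subsection 3.2 contains the inequality that handles reducible and
non-reduced fibres. In Subsection 3.3 it is applied to
supermaximal singularities.

If a valuation $w$ restricts to the function field of a variety
$W$ as $c\ord_G$, we write $A_W(w)=c(a(G,W)+1)$ for its log
discrepancy. If the restriction is trivial, we set $A_W(w)=0$. For
non-singular $W$ this number is the value of $w$ on a local
generator of $\omega_W$, viewed as a form with logarithmic poles
along the divisor of $w$. The Hurwitz formula reads
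\begin{equation}\label{hurwitz}
A_V(w)=A_X(w)-\tfrac12w(U).
\end{equation}

{\bf 3.1. Elementary properties.} The arguments of this subsection
are standard; compare \cite[Chapter 2]{P13}.

{\bf Lemma 3.1.} {\it An admissible $V/S$ is a Fano-Mori fibre
space, and all its fibres satisfy $(h)$ and $(v)$. For $M\ge3$ a
general fibre satisfies $(hd)$. If $M=2$, $\dim S\ge1$ and $U$ is
non-singular and ample, then $V$ is admissible.}

{\bf Proof.} The variety $V$ has hypersurface singularities in
codimension at least 4, so it is factorial by Grothendieck's
theorem \cite{CL}. For a divisor with centre in $\Sing V$, log
canonicity and (\ref{hurwitz}) give $A_V\ge\frac12A_X\ge2$. So $V$
is terminal.

We have $\Pic F_\eta=\ZZ H$: for $M\ge3$ by the Lefschetz theorem
for weighted hypersurfaces \cite{Mo}, and for $M=2$ because the
rank is one and $H^2=2$. For (\ref{pic}) it remains to see that
the preimage of a prime divisor $\overline T\subset S$ is prime.
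It is reduced, since otherwise $U$ would contain
$\pi_X^{-1}(\overline T)$ and $\Sing U$ would have codimension 2
in $X$. Suppose that it equals $T_1+T_2$. A general fibre over
$\overline T$ is then a union of two copies $P_i\subset T_i$ of
$\PP^M$, meeting along a hypersurface. The Cartier divisor $T_1$
is ample on $P_2$, and $T_2$ is ample on $P_1$. So $T_1+T_2$ is
ample on $P_1\cap P_2$, although it is trivial on the fibre. This
contradiction proves (\ref{pic}).

On every fibre $H$ is ample and free, so $\mult_oW\le\deg W$ for
all subvarieties $W$. As $d=2$, this gives $(h)$ and $(v)$.

Suppose that $(hd)$ fails on a general fibre along a subvariety
$W$, and let $D\sim nH$ be a general member of the mobile system.
The self-intersection has degree $2n^2$, so $\deg W=1$. Cutting by
general hyperplanes, we reduce to a double cover of $\PP^3$
branched over a non-singular surface of degree $2M$, with $W$
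mapped isomorphically onto a line and $\mult_WD>n$. If the line
lies on the branch surface, restrict $D$ to the ramification
surface. There the class $H-W$ is nef and has intersection $2M-1$
with both $H$ and $W$, which forces $\mult_WD\le n$. Otherwise the
preimage of the line is $W+W'$. The preimage $\Pi$ of a general
plane through the line is non-singular along $W\cup W'$, with
$(W\cdot W')=M$ and $(W')^2=1-M$. Write
$D|_\Pi=\alpha W+\alpha'W'+D'$, where $D'$ contains neither curve.
Then $\alpha>n$, $\alpha+\alpha'\le2n$ and
$$
0\le(D'\cdot W')=n-M\alpha+(M-1)\alpha'\le(2M-1)(n-\alpha),
$$
which is impossible.

In the last claim the ramification divisor is ample and
$\dim V\ge3$. By the Lefschetz theorem $\Pic V$ injects into its
Picard group. So the Galois involution acts trivially on $\Pic V$,
and $\Pic F_\eta$ has rank one. Q.E.D.

{\bf Lemma 3.2.} {\it The two sufficient conditions in Theorem 0.2
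imply the $K^2$-condition, whatever the singularities of $U$.}

{\bf Proof.} Set ${\cal H}={\cal L}\otimes\OO_S(-\Gamma)$. The
class $H$ is the pull back of the tautological class $h$ of
$\PP({\cal H})=X$. Since
$$
\wedge^2{\cal H}^\vee=\wedge^2{\cal L}^\vee\otimes\OO_S(2\Gamma)
=\wedge^{M-1}{\cal L}\otimes\OO_S(2(K_S+R)+\det{\cal L}),
$$
the second condition implies the first. Let $\wedge^2{\cal H}^\vee$
be nef on the normalized curve $C$, and let $lH^2\sim W+W'$ on
$V_C$ as in Subsection 0.1. Write $f$ for the class of a fibre
over $C$. The effective cycle $\sigma_*W$ has numerical class
$2lh^2-(\deg W')hf$. Consider the relative Grassmannian of lines,
with the universal rank two quotient ${\cal Q}$ of ${\cal H}|_C$.
The lines meeting $\sigma_*W$ form an effective divisor of class
$2lc_1({\cal Q})-(\deg W')f$. So the direct image of
$(\det{\cal Q})^{2l}$ on $C$ has an invertible subsheaf of degree
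$\deg W'$. This direct image is a direct summand of
${\rm Sym}^{2l}(\wedge^2{\cal H}|_C)$, the dual of which is nef.
Hence $\deg W'\le0$. Q.E.D.\vspace{0.2cm}

{\bf 3.2. An inequality for hyperelliptic curves.} Let $V$ be
admissible. Take $\Sigma$, $D_1$, $D_2$, $E$ as in \S1, with
centre $B$, and set $w=\ord_E$, $\nu=\ord_E\Sigma$. Replace $S$ by
a small affine neighbourhood of the generic point of $\pi(B)$.
Then $X=\PP^M\times S$, and $V$ is given by $y^2=g$, where $g$ is
a form of degree $2M$ with coefficients in $\CC[S]$.

Choose a general hyperplane at infinity in $\PP^M$. From now on
$\rho_1,\dots,\rho_M$ are the exponents of $E$ with respect to the
affine coordinates on its complement. Let $x_1,\dots,x_M$ be
general coordinates, as in Lemma 2.1. The lines parallel to the
$x_M$-axis pass through a general point $p_\infty\in\PP^M$. Their
preimages in the fibres of $V$ form a flat projective family of
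curves
$$
\widehat V\to\PP^1\times Q\to Q={\mathbb A}^{M-1}\times S.
$$
Since $p_\infty\times S\not\subset\sigma(D_1)$, the pull backs of
$D_1,D_2$ to $\widehat V$ have no common components. So
$\langle D_1,D_2\rangle$ is an effective divisor on $Q$. Shrinking
$S$, we give it by a polynomial
$$
\Phi\in\CC[S][x_1,\dots,x_{M-1}].
$$
Over a general point of $S$ this divisor is a linear projection of
the cycle $\sigma_*(D_1\circ D_2)$. Hence $\deg\Phi\le2n^2$.

{\bf Proposition 3.1.} {\it The following inequality holds:}
$$
w(\Phi)\ge4n\bigl(\nu-nA_V(w)\bigr)+2n^2A_Q(w).
$$

{\bf Proof.} {\it Step 1: extension of the ground field.} Set
$x=x_M$ and view $g$ as a polynomial in $x$ over $\CC(Q)$. Since
$p_\infty$ is general, $g$ has $2M$ distinct roots, and its
leading coefficient has the least value of $w$ among its
coefficients. The restriction of $w$ to $\CC(Q)$ is non-trivial,
because $\dim B<\dim Q$. So the restrictions to $\CC(Q)$ and
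$\CC(Q)(x)$ are both proportional to divisorial valuations, and
the second residue field is transcendental over the first.

Extend $w$ to an algebraic closure of $\CC(V)$. Take a function in
$\CC(Q)(x)$ with transcendental residue, split it into linear
factors and scale each factor to value zero. One of the factors
has transcendental residue. We thus find a finite extension
$\Bbbk$ of $\CC(Q)$, with valuation ring $\OO$ and uniformizer
$\varpi$, such that $w$ on $\Bbbk(x)$ is the Gauss valuation of a
coordinate $(x-\alpha)/\varpi^r$. This means that the value of a
polynomial in that coordinate is the least value of its
coefficients. Here $\alpha\in\OO$ and $r\ge0$, since $w(x)\ge0$.
We may assume that $\Bbbk$ contains the roots
$\alpha_1,\dots,\alpha_{2M}$ of $g$; they lie in $\OO$. The
required inequality is homogeneous in $w$, so we rescale $w$, and
$\nu$ with it, to have $w(\varpi)=1$.

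{\it Step 2: the tree.} Starting from $\PP^1_\OO$, blow up closed
points of the sections $x=\alpha$ and $x=\alpha_l$, until the
sections $x=\alpha_l$ are disjoint and $w$ is given by a component
of the closed fibre. Call the result ${\cal P}$. A section always
meets the closed fibre at a non-singular point. So the closed
fibre of ${\cal P}$ is a reduced tree of projective lines $P_i$.
Let $P_0$ be the original component, $P_a$ the component of $w$,
and $r_i$ the distance from the vertex $i$ to the root $0$.

The valuation $w_i=\ord_{P_i}$ is the Gauss valuation of a
coordinate $x^{(i)}=(x-\beta_i)/\varpi^{r_i}$, $\beta_i\in\OO$. If
$\omega$ generates $\omega_Q$, then
$\omega\wedge dx=\varpi^{r_i}\omega\wedge dx^{(i)}$, so that
$A_X(w_i)=A_Q(w)+r_i$. Set $\gamma_i=w_i(g)$. Log canonicity of
$(X,U)$ gives
\begin{equation}\label{lc}
A_i:=A_Q(w)+r_i-\gamma_i\ge0\qquad\mbox{for all }i.
\end{equation}

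Let $\sigma\colon{\cal C}\to{\cal P}$ be the normalization of
${\cal P}$ in $\Bbbk(x,y)$. Call a vertex $i$ {\it split} if the
preimage of $P_i$ has two components $C_i^+$, $C_i^-$. We claim
that a split vertex $i$ has a neighbour $j$ with $A_j\le A_i-1$.

Indeed, the restriction $g_i$ of $g/\varpi^{\gamma_i}$ to $P_i$ is
then a square. Its order at a point $P_i\cap P_j$ is
$\gamma_j-\gamma_i$. Any other zero of $g_i$ would lie on exactly
one section $x=\alpha_l$ and be simple, which is impossible. If
$g_i$ is not constant, it therefore has a zero at some point
$P_i\cap P_j$. Then $\gamma_j\ge\gamma_i+2$ and $A_j\le A_i-1$. If
$g_i$ is constant, then $i\ne0$, because $g_0$ has degree $2M$.
The neighbour $j$ in the direction of the root then has
$\gamma_j=\gamma_i$ and $A_j=A_i-1$. The claim is proved.

By (\ref{lc}), some non-split vertex lies at a distance
$\delta\le A_a$ from $a$. Using (\ref{hurwitz}), we get
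\begin{equation}\label{length}
r_a+\delta\le A_Q(w)+2r_a-\gamma_a=2A_V(w)-A_Q(w).
\end{equation}

{\it Step 3: intersection numbers.} We use Mumford's intersection
pairing on the normal surface ${\cal C}$, with degrees taken over
the residue field of $\OO$. Denote the pull backs of $D_1,D_2$ to
${\cal C}$ by the same letters. The surface ${\cal C}$ maps
birationally onto $\widehat V\times_Q{\rm Spec}\,\OO$. By base
change and the projection formula, $(D_1\cdot D_2)=w(\Phi)$.

Let $G$ be the common part of $D_1$ and $D_2$; it lies in the
closed fibre. Set $C_i=C_i^+-C_i^-$ for split $i$, and decompose
$G$ under the Galois involution:
$$
G=G_++G_-,\qquad G_+=\sum_iu_i\,\sigma^*P_i,\qquad
G_-=\sum_{i\ {\rm split}}v_iC_i.
$$
Set $v_i=0$ for non-split $i$. Then $\nu\le u_a+|v_a|$ and
$(G_+\cdot G_-)=0$. The class of each of $D_1,D_2$ is pulled back
from $\OO_{\PP^1}(n)$, so both have intersection $2nu_0$ with $G$.
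The effective divisors $D_1-G$ and $D_2-G$ have no common
components and so intersect non-negatively. This gives
$$
w(\Phi)\ge4nu_0-G_+^2-G_-^2.
$$
The number $-P_i^2$ is the valency of the vertex $i$. For split
vertices $i\ne j$,
$$
C_i^2=(\sigma^*P_i)^2-4(C_i^+\cdot C_i^-)\le2P_i^2,\qquad
|(C_i\cdot C_j)|\le2(P_i\cdot P_j).
$$
Therefore, summing over the edges $ij$ of the tree,
$$
-G_+^2=2\sum_{ij}(u_i-u_j)^2,\qquad
-G_-^2\ge2\sum_{ij}(|v_i|-|v_j|)^2.
$$
In the first sum keep only the $r_a$ edges of the path from $0$ to
$a$. In the second keep only the $\delta$ edges of the path from
the non-split vertex to $a$. Applying the inequality
$2c^2\ge4nc-2n^2$ to each of these terms, we obtain
$$
w(\Phi)\ge4n(u_a+|v_a|)-2n^2(r_a+\delta)\ge4n\nu-2n^2(r_a+\delta).
$$
Now (\ref{length}) completes the proof. Q.E.D.\vspace{0.2cm}

{\bf 3.3. End of the proof of Theorem 0.2.} We return to the
normalization $w=\ord_E$. A general point $\xi\in\CC^{M-1}$
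corresponds to a general line in $\PP^M$. By base change,
$\Phi(\xi)\in\CC[S]$ is an equation of the divisor $2\Delta$ of
Subsection 1.1, formed with the finite morphism $\sigma$. So
$w(\Phi(\xi))=2\lambda(E)$ by (\ref{lambda}).

Taylor's formula expresses $\Phi(\xi)$ as a combination of the
partial derivatives of $\Phi$ of order at most $2n^2$, with
coefficients in $\CC[x_1,\dots,x_{M-1}]\subset\OO_w$. By Lemma 2.1
with $k=M-1$ and (\ref{der}), each differentiation lowers $w$ by
at most $\rho_{M-1}$. Hence
\begin{equation}\label{taylor}
2\lambda(E)\ge w(\Phi)-2n^2\rho_{M-1}.
\end{equation}

Next, complete the basis $\partial_1,\dots,\partial_M$ of $\Theta$
to a basis of ${\cal T}$ by $\dim S$ further derivations. Let
$\omega$ be a local generator of $\omega_S$, and evaluate
$\omega\wedge dx_1\wedge\dots\wedge dx_{M-1}$ on $N-1$ basis
vectors. Since $\Theta$ kills $\CC(S)$, a non-zero value is, up to
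sign, the value of $\omega$ on the further derivations, multiplied
by a minor of size $M-1$ of the matrix $(\partial_ix_j)$. Thus
$$
A_Q(w)\ge A_S(w)+\rho_1+\dots+\rho_{M-1}.
$$
Combine this with (\ref{taylor}) and Proposition 3.1. Since
$A_V(w)=a(E)+1$, we get
\begin{equation}\label{final}
\lambda(E)\ge2n\varepsilon(E)+
n^2\bigl(A_S(w)+\rho_1+\dots+\rho_{M-2}-2\bigr).
\end{equation}

Suppose that $E$ is supermaximal. Then (\ref{final}) gives
$$
A_S(w)+\rho_1+\dots+\rho_{M-2}\le1.
$$
In particular, $\codim\pi(B)\le A_S(w)\le1$, so $E$ is regular.
Elements of $\Theta$ induce derivations of $\CC(E)$ that kill
$\CC(\pi(B))$, so at most $\dim B-\dim\pi(B)$ exponents vanish. It
follows that at least $\codim B-A_S(w)$ exponents are positive,
whence $\codim B\le3$. Therefore $V$ is non-singular at a general
point of $B$, and Proposition 2.2 applies. With Lemma 3.1 it shows
that $E$ is horizontal and $M=2$.

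Thus there are no vertical supermaximal singularities, and for
$M\ge3$ the generic fibre is superrigid. For $M=2$ we use the
theorem of Manin and Iskovskikh \cite{Is}: a del Pezzo surface of
degree 1 or 2 and Picard rank one over a perfect field is rigid,
its maximal singularities being untwisted by Bertini involutions.
Proposition 1.2 and Lemma 3.2 now give Theorem 0.2.

{\bf Proof of Corollary 0.2.} By Kawamata-Viehweg vanishing and
base change, $\pi_*\OO_V(H)$ is locally free of rank $d+1$, with
fibres $H^0(F,H)$. If $d=2$, it presents $V$ as a double cover of
a $\PP^2$-bundle with non-singular branch divisor, and Theorem 0.2
applies.

Let $d=1$. Every fibre $F$ and every member $G$ of the pencil
$|H|_F|$ is Cohen-Macaulay of degree 1, hence irreducible and
reduced. The curve $G$ has arithmetic genus 1, so its points have
multiplicity at most 2. Given $o\in F$, take $G\ni o$. Any other
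irreducible curve $W$ satisfies $\mult_oW\le(W\cdot G)=\deg W$.
This proves $(v)$, while $(h)$ is trivial for surfaces of degree
1. The generic fibre is rigid, and Theorem 0.1 applies. Q.E.D.

\section{Non-rigid fibre spaces}

In this section we show where the results stop. Subsection 4.1
contains the proof of Theorem 0.3, and Subsections 4.2 and 4.3 the
two examples of Theorem 0.4. In each case we produce a map
$V\dashrightarrow S'$ with uniruled fibres that does not factor
through $\pi$. The relative minimal model program \cite{BCHM}
turns it into a Mori fibre space, so (R1) and (R2) both
fail.\vspace{0.2cm}

{\bf 4.1. Proof of Theorem 0.3.} The bundle
$\wedge^2{\cal L}^\vee$ is nef. So if $\Gamma$ is
pseudo-effective, $V/S$ is rigid by Theorem 0.2.

Conversely, the summand $\OO_S^{\oplus2}$ defines a pencil in
$|\sigma^*L|$ that is non-constant on the fibres. Its general
member $D$ is flat over $S$, and is a prime divisor because
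$\Pic F_\eta=\ZZ H$. By adjunction the dualizing class of $D$ is
$\pi^*\Gamma$. If $D$ is not uniruled, the canonical class of its
resolution is pseudo-effective \cite{BDPP}. Pushing it down to the
normalization of $D$ and adding the conductor, we see that the
pull back of $\Gamma$ is pseudo-effective. Since $D$ covers $S$,
so is $\Gamma$. Thus, if $\Gamma$ is not pseudo-effective, the
members of the pencil are uniruled and $V/S$ is not rigid.

For $\PP^M\times\PP^m$ the class $\Gamma$ has degree $l-m-1$.
Q.E.D.\vspace{0.2cm}

{\bf 4.2. Terminal singularities are not sufficient.} Let $M\ge3$,
$S=\PP^1$ with coordinates $(t_0:t_1)$,
${\cal L}=\OO(2M-2)^{\oplus2}\oplus\OO^{\oplus(M-1)}$ and $R=0$.
Set $k=4M(M-1)$ and define $V$ by the equation
$$
y^2=t_1^kx_0^{2M-1}x_1+t_0^kx_0x_1^{2M-1}+x_2^{2M}+\dots+x_M^{2M}.
$$
All fibres are irreducible and reduced, and those with
$t_0t_1\ne0$ are non-singular. Each of the other two has one
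singular point, of the form
$y^2=u^{2M-1}+x_2^{2M}+\dots+x_M^{2M}$. It is canonical, because
$$
\frac12+\frac1{2M-1}+\frac{M-1}{2M}>1.
$$
By inversion of adjunction $V$ is terminal. It is factorial, as
its singularities are isolated hypersurface points and
$\dim V\ge4$. As in Lemma 3.1, $V/S$ is a Fano-Mori fibre space
satisfying (ii) and (iii). The bundle ${\cal L}$ is nef and
$2K_S+\det{\cal L}$ has degree $4M-8\ge0$, so (iv) holds by Lemma
3.2.

Set $t_1=1$, $t_0=t$. The substitution $x_0=tx_0'$,
$x_1=t^{1-2M}x_1'$ removes $t$ from the equation. So $V$ is
birational over $\PP^1$ to a product $F\times\PP^1$, and the
projection onto $F$ violates (R1). This proves Theorem
0.4 (a).\vspace{0.2cm}

{\bf 4.3. The condition on mobile systems is not sufficient.} Let
$M\ge3$ and $m=2M-1$. Take the weighted projective space with
coordinates $s_1,\dots,s_m$ of weight 1 and $s_0$ of weight $m$,
and let $S$ be the blow up of its vertex. This resolution is
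crepant, so the sections of $-jK_S$ are the forms of degree $2mj$.
Take ${\cal L}=\OO(-K_S)\oplus\OO^{\oplus M}$ and $R=0$, so that
$H=\sigma^*L$. Define $V$ by the equation
$$
y^2=s_0^{2m}x_0^{2M-1}x_1+x_1^{2M}+\dots+x_M^{2M}
+x_0^{2M}(s_1^{4Mm}+\dots+s_m^{4Mm}).
$$
The monomials on the right span a linear system on $X$. Its base
locus is the part of $\{x_1=\dots=x_M=0\}$ lying over the
exceptional divisor, and there the first monomial has non-zero
derivative in $x_1$. By Bertini's theorem a general member of the
system is non-singular. Rescaling the coordinates makes all its
coefficients equal to 1. So $U$ and $V$ are non-singular, and
$V/S$ is a Fano-Mori fibre space by Lemma 3.1.

The divisor $\{x_0=0\}\subset V$ is a product $S\times F_0$, and
$H$ is trivial on each $S\times\{o\}$, $o\in F_0$. A general
member of a mobile system $\Sigma\subset|nH+\pi^*Y|$ does not
contain this divisor. Restricting it to a general $S\times\{o\}$,
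we see that $Y$ is effective.

Now consider the pencil $\{x_1=c\,s_1^{2m}x_0\}$, $c\in\CC$, which
is non-constant on the fibres of $\pi$. In the chart $x_0=s_1=1$
its general member is the affine hypersurface
$$
y^2=c\,s_0^{2m}+x_2^{2M}+\dots+x_M^{2M}
+s_2^{4Mm}+\dots+s_m^{4Mm}+1+c^{2M}.
$$
Give $y$, $s_0$, $x_i$, $s_j$ ($i,j\ge2$) the weights $2Mm$, $2M$,
$2m$, $1$, and homogenize with one more variable of weight 1. We
obtain a quasi-smooth hypersurface of degree $4Mm$, while the sum
of the weights is
$$
2Mm+2M+2m(M-1)+m=4Mm+1.
$$
So it is a Fano variety with quotient singularities, and it is
rationally connected by \cite{Zh}. The pencil violates (R1). This
completes the proof of Theorem 0.4.

\begin{thebibliography}{99}\small

\bibitem{AK} H. Abban, I. Krylov, Birational rigidity of orbifold
degree 2 del Pezzo fibrations, arXiv:1710.05328.

\bibitem{BCHM} C. Birkar, P. Cascini, C. Hacon, J. McKernan,
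Existence of minimal models for varieties of log general type,
J. Amer. Math. Soc. {\bf 23} (2010), 405--468.

\bibitem{BDPP} S. Boucksom, J.-P. Demailly, M. P\u{a}un,
T. Peternell, The pseudo-effective cone of a compact K\"ahler
manifold and varieties of negative Kodaira dimension,
J. Algebraic Geom. {\bf 22} (2013), 201--248.

\bibitem{CL} F. Call, G. Lyubeznik, A simple proof of
Grothendieck's theorem on the parafactoriality of local rings,
Contemp. Math. {\bf 159} (1994), 15--18.

\bibitem{CR} T. Chinburg, R. Rumely, The capacity pairing,
J. Reine Angew. Math. {\bf 434} (1993), 1--44.

\bibitem{Co} A. Corti, Singularities of linear systems and 3-fold
birational geometry, in: Explicit birational geometry of 3-folds,
LMS Lecture Note Ser. {\bf 281} (2000), 259--312.

\bibitem{dF} T. de Fernex, Birational rigidity of singular Fano
hypersurfaces, arXiv:1208.6073.

\bibitem{dFEM} T. de Fernex, L. Ein, M. Musta\c{t}\u{a}, Bounds
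for log canonical thresholds with applications to birational
rigidity, Math. Res. Lett. {\bf 10} (2003), 219--236.

\bibitem{Fu} W. Fulton, Intersection theory, 2nd ed., Springer,
1998.

\bibitem{Gr} M. Grinenko, On a rigidity criterion for del Pezzo
fibrations over $\PP^1$, arXiv:math/9911210.

\bibitem{Is} V. A. Iskovskikh, Factorization of birational maps of
rational surfaces from the viewpoint of Mori theory, Russian Math.
Surveys {\bf 51} (1996), 585--652.

\bibitem{KOPP} I. Krylov, T. Okada, E. Paemurru, J. Park,
$2n^2$-inequality for $cA_1$ points and applications to birational
rigidity, Compositio Math. {\bf 160} (2024); arXiv:2205.12743.

\bibitem{Mo} S. Mori, On a generalization of complete
intersections, J. Math. Kyoto Univ. {\bf 15} (1975), 619--646.

\bibitem{P98} A. V. Pukhlikov, Birational automorphisms of
three-dimensional algebraic varieties with a pencil of del Pezzo
surfaces, Izv. Math. {\bf 62} (1998), 115--155.

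\bibitem{P02} A. V. Pukhlikov, Birationally rigid Fano
hypersurfaces, Izv. Math. {\bf 66} (2002), 1243--1269.

\bibitem{P04} A. V. Pukhlikov, Birationally rigid varieties with a
pencil of Fano double covers. I, II, III, arXiv:math/0310270,
math/0403211, math/0510168.

\bibitem{P13} A. V. Pukhlikov, Birationally rigid varieties, Math.
Surveys and Monographs {\bf 190}, AMS, 2013.

\bibitem{P15} A. V. Pukhlikov, Birationally rigid Fano fibre
spaces. II, Izv. Math. {\bf 79} (2015), 809--837.

\bibitem{P17} A. V. Pukhlikov, Birational geometry of algebraic
varieties fibred into Fano double spaces, Izv. Math. {\bf 81}
(2017), 618--644. Numbering as in arXiv:1512.05681.

\bibitem{P22} A. V. Pukhlikov, Birational geometry of varieties
fibred into complete intersections of codimension two, Izv. Math.
{\bf 86} (2022), 334--411.

\bibitem{P24} A. V. Pukhlikov, Birationally rigid Fano-Mori fibre
spaces, Forum Math. Sigma {\bf 12} (2024), e84.

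\bibitem{Sa} V. G. Sarkisov, On conic bundle structures, Math.
USSR Izv. {\bf 20} (1983), 355--390.

\bibitem{Zh} Q. Zhang, Rational connectedness of log
${\mathbb Q}$-Fano varieties, J. Reine Angew. Math. {\bf 590}
(2006), 131--142.

\end{thebibliography}

\end{document}
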